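\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Rb}{\mathbb R}
\newcommand{\Hb}{\mathbb H^2}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Pc}{\mathcal P}
\newcommand{\af}{\mathfrak a}
\newcommand{\hf}{\mathfrak h}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[A short proof of entropy rigidity]{A short proof of entropy rigidity for cusped Hitchin representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the entropy rigidity theorem of Canary, Zhang and Zimmer for Hitchin representations of geometrically finite Fuchsian groups. Positivity assigns to each arc of the limit set one additive length for each simple root. The entropy bound and its equality case both come from applying the inequality of arithmetic and geometric means to these lengths. The argument needs no Hausdorff dimension, thermodynamic formalism, ergodic theory or doubling.
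\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The $\PSL(d,\Rb)$ character variety of a closed surface group has a component, found by Hitchin \cite{hitchin}, which is a cell containing Teichm\"uller space. Labourie \cite{labourie} proved that its points are Anosov representations, and Fock and Goncharov \cite{FG} characterized them by the existence of a positive equivariant curve of flags. The latter condition makes sense for any Fuchsian group $\Gamma$: one calls $\rho:\Gamma\to\PSL(d,\Rb)$ \emph{Hitchin} if the limit set of $\Gamma$ admits a continuous, positive, $\rho$-equivariant map to the space of complete flags. As in \cite{CZZ-cusped}, a \emph{geometrically finite} Fuchsian group is finitely generated and non-elementary. It may have cusps, funnels and torsion.

Let $\alpha_1,\dots,\alpha_{d-1}$ be the simple roots and $\nu$ the Jordan projection. We write $(\af^*)^+$ for the set of non-zero functionals $\phi=\sum c_k\alpha_k$ with all $c_k\ge0$, and we set
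$$c(\phi)=c_1+\dots+c_{d-1}\qquad\text{and}\qquad \ell^\phi(\gamma)=\phi(\nu(\rho(\gamma))).$$
If $[\Gamma_{hyp}]$ is the set of conjugacy classes of hyperbolic elements of $\Gamma$, the \emph{$\phi$-entropy} is
$$h^\phi(\rho)=\limsup_{T\to\infty}\frac1T\log\#\left\{[\gamma]\in[\Gamma_{hyp}]:\ell^\phi(\gamma)\le T\right\}.$$

This paper gives a new proof of the following theorem, which extends work of Potrie and Sambarino \cite{PS} on closed surfaces. Zariski closures are taken in $\PGL(d,\Rb)$ and then intersected with $\PSL(d,\Rb)$. The groups named in (3)--(5) are the Zariski closed ones, in their standard representations.

\begin{theorem}[{Canary--Zhang--Zimmer \cite[Thm.\ 1.1]{CZZ}}]\label{thm:main}
Let $\rho:\Gamma\to\PSL(d,\Rb)$ be a Hitchin representation of a geometrically finite Fuchsian group. Every $\phi=\sum c_k\alpha_k\in(\af^*)^+$ satisfies
$$h^\phi(\rho)\le\frac1{c_1+\dots+c_{d-1}}.$$
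The two sides are equal exactly when $\Gamma$ is a lattice and one of the following holds:
\begin{enumerate}
\item $\phi$ is a multiple of a simple root.
\item $\rho(\Gamma)$ is contained in the image of an irreducible representation of $\PSL(2,\Rb)$.
\item $d=2n-1$, $\rho(\Gamma)$ has Zariski closure conjugate to $\mathsf{PSO}(n,n-1)$, and $\phi$ is a combination of $\alpha_k$ and $\alpha_{d-k}$ for some $k$.
\item $d=2n$, $\rho(\Gamma)$ has Zariski closure conjugate to $\mathsf{PSp}(2n,\Rb)$, and $\phi$ is a combination of $\alpha_k$ and $\alpha_{d-k}$ for some $k$.
\item $d=7$, $\rho(\Gamma)$ has Zariski closure conjugate to $\mathsf G_2$, and $\phi$ is a combination either of $\alpha_1,\alpha_3,\alpha_4,\alpha_6$ or of $\alpha_2,\alpha_5$.
\end{enumerate}
\end{theorem}

The proof in \cite{CZZ} has three separate parts. Simple root entropies are identified with Hausdorff dimensions, using actions on properly convex domains and a Bishop--Jones construction. Non-lattices are treated by doubling the representation and proving an entropy gap. The equality case comes from thermodynamic formalism on countable Markov shifts \cite{BCKM}.

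Later work offers substitutes for two of these parts. Yao \cite{yao} treats the simple roots, for all $\Theta$-positive representations, by means of rectifiability and distortion estimates for the limit curve, following Pozzetti--Sambarino--Wienhard \cite{PSW}. He again uses doubling for non-lattices. The equality case can be deduced from the ergodic theory of Patterson--Sullivan measures and the divergence theorem for relatively Anosov groups \cite{CZZ-transverse,CZZ-relative}, as explained in the survey \cite{CZZ-survey}.

\medskip

We replace all three parts by one estimate. Let $\kappa$ be the Cartan projection, fix $o\in\Hb$, and write $|\gamma|=\mathrm d(o,\gamma o)$. Call $\phi=\sum c_k\alpha_k$ \emph{extremal} if
\begin{itemize}
\item $c(\phi)=1$,
\item $\Gamma$ is a lattice, and
\item $\ell^{\alpha_i}=\ell^{\alpha_j}$ on hyperbolic elements whenever $c_i,c_j>0$.
\end{itemize}

\begin{theorem}[see Section \ref{sec:upper}]\label{thm:decay}
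Let $\rho$ be as in Theorem \ref{thm:main}, and suppose that $\phi\in(\af^*)^+$ has $c(\phi)\ge1$ and is not extremal. Then there is $\epsilon\in(0,1)$ such that
$$\sum_{\gamma\in\Gamma}e^{\epsilon|\gamma|-(1-\epsilon)\phi(\kappa(\rho(\gamma)))}<\infty.$$
\end{theorem}

Here is the idea. Seen from a limit point $x$, the rest of the limit curve is a path of unipotent matrices. Each superdiagonal entry is monotone along this path, so it defines an additive length $m_k$ on arcs, which transforms by the root $\alpha_k$. The product $\prod m_k^{c_k}$ is superadditive: it can only lose value when an arc is cut in two. If $\phi$ is not extremal, some cut loses a positive amount, and its translates lose amounts comparable to the terms of the Poincar\'e series. Only a finite amount is available to be lost, so the sums of these terms over large annuli tend to zero. Cutting geodesic segments at a fixed distance from $o$ then improves this to exponential decay.

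Theorem \ref{thm:decay} gives the upper bound on entropy and all the strict inequalities. The lower bound for lattices is an application of the Borel--Cantelli lemma. Up to this point we use only the definition of positivity, linear algebra and plane hyperbolic geometry. In particular, we do not assume that $\rho$ is Anosov. To convert extremality into the list (1)--(5) we quote, as \cite{CZZ} does, Sambarino's classification of Zariski closures and Benoist's theorem on limit cones. We do not recover the results of \cite{CZZ} on Hausdorff dimension or on analyticity of the entropy.

\medskip

Several ingredients have earlier sources. The lengths $m_k$ are versions of the potentials of Goncharov and Shen \cite{GS}, which Huang and Sun \cite{HS} use as generalized horocycle lengths. Monotonicity of the matrix entries is used in \cite[Prop.\ 11.1]{CZZ} to bound Hausdorff dimension. That length along the limit curve governs simple root entropy is an idea of \cite{PS,PSW}, and comparing shadows to study convexity of entropy goes back to Burger \cite{burger}; see also \cite{CZZ-transverse}. Lemma \ref{lem:hyperbolic} and the lemmas of Section \ref{sec:singular} are known consequences of \cite{CZZ-cusped}, which we prove directly.

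Proposition \ref{prop:improve} plays the role of the divergence theorems of Dal'bo--Otal--Peign\'e \cite{DOP} and \cite{CZZ-relative}. Its proof imitates the finite-size criteria of statistical mechanics \cite{simon,DCT}, and is related to the use of annular sums in \cite{DPPS}. Section \ref{sec:lower} is a shadow argument in the style of Sullivan \cite{sullivan}, and Section \ref{sec:entropy} follows \cite[Prop.\ 9.1]{CZZ}. What appears to be new is the use of the loss in superadditivity (Lemma \ref{lem:defect} and Proposition \ref{prop:annuli}), which handles the upper bound, non-lattices and rigidity together.

\section{Background}

We write $A\lesssim B$ if $A\le CB$ for a constant $C$ independent of the varying quantities, and $A\asymp B$ if also $B\lesssim A$. A bounded number or vector is denoted $O(1)$.

\subsection{Linear algebra}

Let $\af=\{A\in\Rb^d:\sum A_i=0\}$, identified with the traceless diagonal matrices. Set $\alpha_k(A)=A_k-A_{k+1}$ and $\omega_k(A)=A_1+\dots+A_k$, and let $\af^+$ be the cone where all $\alpha_k\ge0$. We represent elements of $\PSL(d,\Rb)$ by matrices of determinant one; the ambiguity of sign never matters.

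The vectors $\kappa(g),\nu(g)\in\af^+$ list the logarithms of the singular values of $g$ and of the moduli of its eigenvalues, respectively. We have
$$\omega_k(\kappa(g))=\log\norm{\wedge^kg}\qquad\text{and}\qquad\nu(g)=\lim_{n\to\infty}\kappa(g^n)/n.$$
In particular, $\kappa(g)$ changes by a bounded amount when $g$ is multiplied on either side by elements of a fixed compact set.

Let $F_+$ and $F_-$ be the flags with $F_+^k=\langle e_1,\dots,e_k\rangle$ and $F_-^k=\langle e_{d-k+1},\dots,e_d\rangle$, and let $\mathsf N$ be the group of upper triangular unipotent matrices. The map $n\mapsto nF_-$ is a homeomorphism from $\mathsf N$ to the set of flags transverse to $F_+$. Every transverse pair of flags has the form $(gF_+,gF_-)$ with $g\in\GL(d,\Rb)$. If the pair ranges over a compact set of transverse pairs, then $g$ may be chosen in a compact set, by taking its columns to be unit vectors.

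\subsection{Geometrically finite Fuchsian groups}\label{sec:fuchsian}

From now on $\Gamma$ is a geometrically finite Fuchsian group with limit set $\Lambda$. We use the following standard facts (see \cite{beardon}). The set $\Lambda$ is infinite, every orbit in $\Lambda$ is dense in $\Lambda$, and $\Gamma$ is a lattice if and only if $\Lambda=\partial\Hb$. The attracting and repelling fixed points of a hyperbolic element $\gamma$ are denoted $\gamma^+$ and $\gamma^-$.

\emph{Cusps.} There is a $\Gamma$-invariant family of disjoint open horodisks, based at the parabolic fixed points, such that $\Gamma$ acts cocompactly on the part of the convex hull of $\Lambda$ outside them. We call this the \emph{thick part}. The choice of $o$ does not affect Theorem \ref{thm:decay}, and we take $o$ in the thick part. Let $H_1,\dots,H_l$ represent the orbits of horodisks, and let $u_i$ generate the stabilizer of $H_i$. Fix $R>0$ such that the thick part lies within distance $R$ of $\Gamma o$ and each $\partial H_i$ lies within distance $R$ of $\langle u_i\rangle o$. Set
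$$\Pc=\{\id\}\cup\langle u_1\rangle\cup\dots\cup\langle u_l\rangle.$$
Since $|u_i^n|=2\log|n|+O(1)$ for $n\neq0$,
\begin{equation}\label{eq:cusp}
\sum_{u\in\Pc}e^{-s|u|}<\infty\qquad\text{for all }s>1/2.
\end{equation}

\emph{Convergence.} Every sequence of distinct elements of $\Gamma$ has a subsequence with $\gamma_n^{\pm1}o\to z^\pm$ for some $z^\pm\in\Lambda$. In that case $\gamma_n^{\pm1}\to z^\pm$ locally uniformly on $\overline{\Hb}-\{z^\mp\}$.

\emph{Discreteness.} For fixed $r$, the number of $\gamma\in\Gamma$ with $\gamma o$ within $r$ of a geodesic segment of length $t$ is $\lesssim1+t$.

\medskip

Let $\Gamma_n=\{\gamma\in\Gamma:n\le|\gamma|<n+1\}$. The next lemma reduces sums over $\Gamma$ to sums over hyperbolic elements in a good position. Part (3) is an elementary case of an idea of Abels--Margulis--Soifer \cite{AMS}.

\begin{lemma}\label{lem:S}
Let $I,J\subset\partial\Hb$ be disjoint closed arcs whose interiors meet $\Lambda$, and set
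$$S=S(I,J)=\{\gamma\in\Gamma-\{\id\}:\gamma I\subset I\text{ and }\gamma^{-1}J\subset J\}.$$
\begin{enumerate}
\item Each $\gamma\in S$ is hyperbolic, with $\gamma^+\in I$ and $\gamma^-\in J$.
\item Suppose that $\gamma_n^{\pm1}o\to z^\pm\in\Lambda$. If $z^+\in\operatorname{int}I$ and $z^-\in\operatorname{int}J$, then $\gamma_n\in S$ for large $n$. If all $\gamma_n\in S$, then $z^+\in I$, $z^-\in J$ and the diameter of $\gamma_n^{-1}J$ tends to $0$.
\item There is a finite set $E\subset\Gamma$ such that $\Gamma-ESE$ is finite.
\item There is $L$ such that each $S\cap\Gamma_n$ can be split into $L$ subsets, within each of which the arcs $\gamma^{-1}J$ are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): The element $\gamma$ has a fixed point in $I$ and another in $J$, so it is hyperbolic. Iterating $\gamma$ on $I$ and $\gamma^{-1}$ on $J$ locates $\gamma^\pm$.

(2): The first assertion is immediate from the convergence property. For the second, apply $\gamma_n$ to a point of $I-\{z^-\}$ to see that $z^+\in I$, and argue likewise for $z^-$. Since $z^+\notin J$, the maps $\gamma_n^{-1}$ converge to $z^-$ uniformly on $J$.

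(3): Exhaust $\Gamma$ by an increasing sequence of finite symmetric sets $E_n$. If the claim fails, there are distinct elements $\gamma_n\notin E_nSE_n$. Pass to a subsequence with $\gamma_n^{\pm1}o\to z^\pm$, and choose $h,h'\in\Gamma$ with $hz^+\in\operatorname{int}I$ and $h'z^-\in\operatorname{int}J$. By (2), $h\gamma_nh'^{-1}\in S$ for large $n$, a contradiction.

(4): Choose $r$ so that every geodesic from $I$ to $J$ passes within $r$ of $o$, and fix $x\in I$. Suppose that $z\in\gamma^{-1}J$ with $\gamma\in S\cap\Gamma_n$. Both $(x,z)$ and $(\gamma x,\gamma z)$ lie in $I\times J$, so the geodesic $(x,z)$ passes within $r$ of both $o$ and $\gamma^{-1}o$. Hence $\gamma^{-1}o$ is within $r$ of one of two segments of this geodesic, which depend only on $z$ and $n$ and have length $4r+1$. By discreteness, there is $L$ such that no point lies in more than $L$ of the arcs $\gamma^{-1}J$ with $\gamma\in S\cap\Gamma_n$. Now order these arcs by their left endpoints in $J$, and put each in turn into one of $L$ subsets in which it meets no earlier arc.
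\end{proof}

\subsection{Hitchin representations}

A tuple of flags $(F_1,\dots,F_n)$ is \emph{positive} if there are $g\in\GL(d,\Rb)$ and $v_2,\dots,v_{n-1}\in\mathsf N$ such that $F_1=gF_+$, $F_n=gF_-$ and $F_i=gv_{n-1}\cdots v_iF_-$ for $1<i<n$, where every minor of each $v_i$ which does not vanish identically on $\mathsf N$ is positive. A map $\xi$ from $\Lambda$ to the space of flags is \emph{positive} if it takes cyclically ordered tuples of distinct points to positive tuples.

For the rest of the paper, fix a Hitchin representation $\rho:\Gamma\to\PSL(d,\Rb)$ with continuous positive equivariant map $\xi$. We abbreviate $\kappa(\rho(\gamma))$ and $\nu(\rho(\gamma))$ to $\kappa(\gamma)$ and $\nu(\gamma)$. If $(x,y_1,y_2,y_3)$ is cyclically ordered in $\Lambda$, then
\begin{equation}\label{eq:pos}
\xi(x)=gF_+,\quad\xi(y_1)=gvv'F_-,\quad\xi(y_2)=gvF_-,\quad\xi(y_3)=gF_-
\end{equation}
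for some $g\in\GL(d,\Rb)$ and some $v,v'\in\mathsf N$ with positive superdiagonal entries. Until Section \ref{sec:rigidity}, this is all we use of positivity. It implies that distinct points have transverse flags.

For $x\in\Lambda$, choose an orthogonal matrix $g_x$ with $g_xF_+=\xi(x)$. Up to the signs of its columns, $g_x$ is unique and continuous in $x$. The matrix $g_{\gamma x}^{-1}\rho(\gamma)g_x$ is upper triangular, and the \emph{Iwasawa cocycle} $\beta(\gamma,x)\in\af$ lists the logarithms of the moduli of its diagonal entries. It is continuous in $x$ and satisfies
\begin{equation}\label{eq:cocycle}
\beta(\gamma\eta,x)=\beta(\gamma,\eta x)+\beta(\eta,x)\qquad\text{and}\qquad\omega_k(\beta(\gamma,x))=\log\frac{\norm{\wedge^k\rho(\gamma)v}}{\norm v},
\end{equation}
where $v$ spans the line $\wedge^k\xi^k(x)$. Finally, the \emph{critical exponent} of $\phi\in(\af^*)^+$ is
$$\delta^\phi(\rho)=\inf\Big\{s>0:\sum_{\gamma\in\Gamma}e^{-s\phi(\kappa(\gamma))}<\infty\Big\}.$$

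\section{Root lengths of arcs}

In this section we define the lengths $m_k$ and show that a functional which is not extremal gives a strict loss somewhere.

For distinct $x,y\in\Lambda$, write $\xi(y)=g_xn_x(y)F_-$ with $n_x(y)\in\mathsf N$. For $y,z\in\Lambda-\{x\}$ and $1\le k\le d-1$, define
$$m_k(x;y,z)=\left|n_x(y)_{k,k+1}-n_x(z)_{k,k+1}\right|.$$
This does not depend on the signs of the columns of $g_x$, and it is continuous in $(x,y,z)$. We think of it as the length, seen from $x$, of the arc with endpoints $y$ and $z$. Whenever $x$ is understood, ``between'' means strictly between in the interval $\partial\Hb-\{x\}$.

\begin{lemma}\label{lem:length}\
\begin{enumerate}
\item $m_k(\gamma x;\gamma y,\gamma z)=e^{\alpha_k(\beta(\gamma,x))}m_k(x;y,z)$ for all $\gamma\in\Gamma$.
\item If $y_2$ lies between $y_1$ and $y_3$, then
$$m_k(x;y_1,y_3)=m_k(x;y_1,y_2)+m_k(x;y_2,y_3)$$
and all three terms are positive. In particular, $m_k(x;y,z)>0$ if $y\ne z$.
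\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $g=g_xt$, where $t$ is upper triangular with diagonal entries $t_1,\dots,t_d$, and write $\xi(y)=gn(y)F_-$ with $n(y)\in\mathsf N$. Then $n_x(y)=t\,n(y)\,\mathrm{diag}(t_1,\dots,t_d)^{-1}$, whose $(k,k+1)$ entry is $(t_kn(y)_{k,k+1}+t_{k,k+1})/t_{k+1}$. Thus
\begin{equation}\label{eq:frame}
m_k(x;y,z)=|t_k/t_{k+1}|\cdot\left|n(y)_{k,k+1}-n(z)_{k,k+1}\right|.
\end{equation}
For (1), apply \eqref{eq:frame} at the point $\gamma x$ with $g=\rho(\gamma)g_x$. For (2), exchange $y_1$ and $y_3$ if necessary and take $g$ as in \eqref{eq:pos}. The $(k,k+1)$ entries of $n(y_3)$, $n(y_2)$ and $n(y_1)$ are then $0<v_{k,k+1}<v_{k,k+1}+v'_{k,k+1}$.
\end{proof}

\begin{lemma}\label{lem:hyperbolic}
Suppose that $\gamma\in\Gamma$ is hyperbolic and $gF_\pm=\xi(\gamma^\pm)$. Then $g^{-1}\rho(\gamma)g$ is diagonal, its entries strictly decrease in modulus, and
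\begin{equation}\label{eq:period}
m_k(\gamma^+;\gamma^{-1}y,\gamma^-)=e^{-\alpha_k(\nu(\gamma))}m_k(\gamma^+;y,\gamma^-)
\end{equation}
for all $y\in\Lambda-\{\gamma^\pm\}$. Moreover, for each $r$ we have $\kappa(\gamma)=\nu(\gamma)+O(1)$ uniformly over all hyperbolic $\gamma$ whose axis passes within $r$ of $o$.
\end{lemma}

\begin{proof}
The matrix $g^{-1}\rho(\gamma)g$ fixes $F_+$ and $F_-$, so it is diagonal, and $\beta(\gamma,\gamma^+)$ lists the logarithms of the moduli of its entries. Lemma \ref{lem:length}(1) gives \eqref{eq:period} with $\beta(\gamma,\gamma^+)$ in place of $\nu(\gamma)$. Since $\gamma^{-1}y$ lies between $y$ and $\gamma^-$, Lemma \ref{lem:length}(2) gives $\alpha_k(\beta(\gamma,\gamma^+))>0$ for all $k$. So the moduli decrease and $\beta(\gamma,\gamma^+)=\nu(\gamma)$.

If the axis passes within $r$ of $o$, then $(\xi(\gamma^+),\xi(\gamma^-))$ lies in a fixed compact set of transverse pairs. So $g$ may be chosen in a fixed compact set, which proves the last claim.
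\end{proof}

Now let $\phi=\sum c_k\alpha_k\in(\af^*)^+$. Set
$$M(x;y,z)=\prod_km_k(x;y,z)^{c_k}$$
if some point of $\Lambda$ lies between $y$ and $z$, and set $M(x;y,z)=0$ otherwise. When $y_2$ lies between $y_1$ and $y_3$, define the \emph{defect}
$$D(x;y_1,y_2,y_3)=M(x;y_1,y_3)-M(x;y_1,y_2)-M(x;y_2,y_3).$$
It is continuous in $x$, and Lemma \ref{lem:length}(1) gives
\begin{equation}\label{eq:defect}
D(x;\gamma^{-1}y_1,\gamma^{-1}y_2,\gamma^{-1}y_3)=e^{-\phi(\beta(\gamma,x))}D(\gamma x;y_1,y_2,y_3).
\end{equation}

\begin{lemma}\label{lem:defect}
If $c(\phi)\ge1$, then $D\ge0$. If in addition $\phi$ is not extremal, then $D>0$ somewhere.
\end{lemma}

\begin{proof}
Let $t_k=m_k(x;y_2,y_3)/m_k(x;y_1,y_3)\in(0,1)$ and $a_k=c_k/c(\phi)$. By Lemma \ref{lem:length}(2) and the inequality of arithmetic and geometric means,
\begin{align*}
\frac{M(x;y_1,y_2)+M(x;y_2,y_3)}{M(x;y_1,y_3)}&\le\prod(1-t_k)^{c_k}+\prod t_k^{c_k}\\
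&\le\prod(1-t_k)^{a_k}+\prod t_k^{a_k}\\
&\le\sum a_k(1-t_k)+\sum a_kt_k=1.
\end{align*}
If $\Gamma$ is not a lattice, we can take $y_1,y_2$ to bound a component of $\partial\Hb-\Lambda$, and then the first inequality is strict. If $c(\phi)>1$, the second is strict. Finally, suppose that $c_i,c_j>0$ and $\ell^{\alpha_i}(\gamma)\ne\ell^{\alpha_j}(\gamma)$ for a hyperbolic $\gamma$. Take $(x;y_1,y_2,y_3)=(\gamma^+;y,\gamma^{-1}y,\gamma^-)$. By \eqref{eq:period} we have $t_i\ne t_j$, so the third inequality is strict.
\end{proof}

\section{Singular values and the Iwasawa cocycle}\label{sec:singular}

In this section we compare $\beta$ with $\kappa$. We deduce that $\kappa$ is coarsely additive along geodesics, and we estimate it on parabolic elements.

\begin{lemma}\label{lem:distortion}
Let $\gamma_n\in\Gamma$ and $x_n\in\Lambda$. If $\gamma_n^{-1}o\to z^-\in\Lambda$ and $x_n\to x\ne z^-$, then $\beta(\gamma_n,x_n)=\kappa(\gamma_n)+O(1)$.
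\end{lemma}

\begin{proof}
It suffices to prove the bound along a subsequence of any given subsequence, so assume that $\gamma_no\to z^+$. Multiplying every $\gamma_n$ on the left by one fixed element does not move $z^-$, and changes both sides by $O(1)$. So we may assume that $z^+\ne z^-$. By Lemma \ref{lem:S}(1) and (2), applied to small arcs around $z^\pm$, the elements $\gamma_n$ are eventually hyperbolic and $\gamma_n^\pm\to z^\pm$.

After passing to a further subsequence, there are $g_n\to g$ in $\GL(d,\Rb)$ with $g_nF_\pm=\xi(\gamma_n^\pm)$. By Lemma \ref{lem:hyperbolic}, $t_n=g_n^{-1}\rho(\gamma_n)g_n$ is diagonal with entries decreasing in modulus. Let $v_n$ be a unit vector spanning $\wedge^k(g_n^{-1}\xi^k(x_n))$. The flag $g^{-1}\xi(x)$ is transverse to $g^{-1}\xi(z^-)=F_-$, so for large $n$ the coefficient of $e_1\wedge\dots\wedge e_k$ in $v_n$ is bounded away from zero. Hence $\norm{(\wedge^kt_n)v_n}\asymp\norm{\wedge^kt_n}$. Since $g_n$ converges, \eqref{eq:cocycle} gives $\omega_k(\beta(\gamma_n,x_n))=\omega_k(\kappa(\gamma_n))+O(1)$ for every $k$.
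\end{proof}

In particular, for fixed $x\in\Lambda$, we have $\beta(\gamma,x)=\kappa(\gamma)+O(1)$ on any set of elements $\gamma$ for which the points $\gamma^{-1}o$ do not accumulate at $x$.

\begin{lemma}\label{lem:additive}
For each $r$, we have $\kappa(\gamma\eta)=\kappa(\gamma)+\kappa(\eta)+O(1)$ uniformly over all $\gamma,\eta\in\Gamma$ such that $\gamma o$ is within $r$ of the segment $[o,\gamma\eta o]$.
\end{lemma}

\begin{proof}
Otherwise there are such pairs $\gamma_n,\eta_n$ for which the error tends to infinity. Neither sequence has a constant subsequence, so we may assume that $\gamma_n^{-1}o\to y\in\Lambda$ and $\eta_n^{\pm1}o\to z^\pm\in\Lambda$. The segment $[\gamma_n^{-1}o,\eta_no]$ passes within $r$ of $o$, so $y\ne z^+$. Therefore $(\gamma_n\eta_n)^{-1}o\to z^-$.

Fix $x\in\Lambda-\{z^-\}$. Then $\eta_nx\to z^+\ne y$, so Lemma \ref{lem:distortion} applies to all three terms of
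$$\beta(\gamma_n\eta_n,x)=\beta(\gamma_n,\eta_nx)+\beta(\eta_n,x).$$
This bounds the error, a contradiction.
\end{proof}

\begin{lemma}\label{lem:parabolic}
If $u\in\Gamma$ is parabolic, then $\alpha_k(\kappa(u^n))=|u^n|+O(1)$ for all $k$ and all $n\in\mathbb Z$.
\end{lemma}

\begin{proof}
Let $p$ be the fixed point of $u$, and fix $x\in\Lambda-\{p\}$. By Lemma \ref{lem:distortion}, \eqref{eq:cocycle} and the fact that $u^ix\to p$,
$$\nu(u)=\lim_{n\to\infty}\frac{\beta(u^n,x)}n=\lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}\beta(u,u^ix)=\beta(u,p).$$
Likewise $\nu(u^{-1})=\beta(u^{-1},p)=-\beta(u,p)$. Both vectors lie in $\af^+$, so $\beta(u,p)=0$. Thus $v=g_p^{-1}\rho(u)^2g_p$ lies in $\mathsf N$.

Since $n_p(u^2x)=vn_p(x)$, we have $|v_{k,k+1}|=m_k(p;x,u^2x)>0$ for every $k$. So $v$ has a single Jordan block. It follows that $\rho(u^2)$ is conjugate to $\tau(u^2)$, where $\tau:\PSL(2,\Rb)\to\PSL(d,\Rb)$ is irreducible. The lemma follows because $\alpha_k(\kappa(\tau(h)))=\mathrm d(o,ho)+O(1)$ for all $h\in\PSL(2,\Rb)$.
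\end{proof}

\section{Upper bounds on critical exponents}\label{sec:upper}

In this section we prove Theorem \ref{thm:decay}, which is the combination of Propositions \ref{prop:annuli} and \ref{prop:improve} below. Fix $\phi\in(\af^*)^+$ with $c(\phi)\ge1$, and set
$$w(\gamma)=e^{-\phi(\kappa(\gamma))}\qquad\text{and}\qquad Z_n=\sum_{\gamma\in\Gamma_n}w(\gamma).$$

\subsection{Sums over annuli}

The following argument is modeled on the proof that the lengths of inscribed polygons converge to the length of a curve.

\begin{proposition}\label{prop:annuli}
If $\phi$ is not extremal, then $Z_n\to0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:defect}, there are points with $D(x;y_1,y_2,y_3)>0$. Let $J$ be the closed arc with endpoints $y_1,y_3$ which contains $y_2$. Let $I$ be a closed arc disjoint from $J$, with $x$ in its interior, so small that $D(\,\cdot\,;y_1,y_2,y_3)$ has a positive lower bound on $I\cap\Lambda$. For $\gamma\in S=S(I,J)$, set
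$$D_\gamma=D(x;\gamma^{-1}y_1,\gamma^{-1}y_2,\gamma^{-1}y_3).$$
By Lemmas \ref{lem:S}(2) and \ref{lem:distortion}, $\beta(\gamma,x)=\kappa(\gamma)+O(1)$ on $S$. Since $\gamma x\in I$, \eqref{eq:defect} gives
\begin{equation}\label{eq:wD}
w(\gamma)\lesssim D_\gamma\qquad\text{for all }\gamma\in S.
\end{equation}
Also $D_\gamma\le\prod m_k(x;\gamma^{-1}y_1,\gamma^{-1}y_3)^{c_k}$, which tends to $0$ as $|\gamma|\to\infty$ in $S$, by Lemma \ref{lem:S}(2) and uniform continuity.

For a finite set $X\subset J\cap\Lambda$ containing $y_1$ and $y_3$, let $V(X)\ge0$ be the sum of $M(x;y,z)$ over pairs of consecutive points $y,z$ of $X$. Inserting a point into $X$ decreases $V(X)$ by a defect. Given $\epsilon>0$, choose $X$ with $V(X)<\inf V+\epsilon$.

Let $A\subset S$ be a finite set such that the arcs $\gamma^{-1}J$, for $\gamma\in A$, are disjoint from each other and from $X$. First insert into $X$ the endpoints of all these arcs, which does not increase $V$. Then insert the points $\gamma^{-1}y_2$, which decreases $V$ by exactly $\sum_{\gamma\in A}D_\gamma$. By the choice of $X$, this sum is less than $\epsilon$.

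In each of the $L$ subsets given by Lemma \ref{lem:S}(4), at most $\#X$ arcs meet $X$. Hence
$$\sum_{\gamma\in S\cap\Gamma_n}D_\gamma\le L\Big(\epsilon+\#X\cdot\sup_{\gamma\in S,\ |\gamma|\ge n}D_\gamma\Big).$$
Letting $n\to\infty$ and then $\epsilon\to0$, and using \eqref{eq:wD}, we find that $\sum_{\gamma\in S\cap\Gamma_n}w(\gamma)\to0$.

Finally, let $E$ be as in Lemma \ref{lem:S}(3). Multiplying on both sides by elements of $E$ changes $|\gamma|$ and $\kappa(\gamma)$ by $O(1)$. So there is $C$ such that, for large $n$,
$$Z_n\lesssim\sum_{|m-n|\le C}\ \sum_{\gamma\in S\cap\Gamma_m}w(\gamma),$$
and the right side tends to $0$.
\end{proof}

\subsection{Exponential decay}

For $0\le\epsilon\le1/8$, set $W_\epsilon(\gamma)=e^{\epsilon|\gamma|}w(\gamma)^{1-\epsilon}$.

\begin{proposition}\label{prop:improve}
If $Z_n\to0$, then $\sum_{\gamma\in\Gamma}W_\epsilon(\gamma)<\infty$ for some $\epsilon>0$.
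\end{proposition}

\begin{proof}
Let $n\ge R$. We first factor each $\gamma$ with $|\gamma|>n$. Let $q$ be the point of $[o,\gamma o]$ at distance $n$ from $o$. If $q$ is in the thick part, set $q_1=q_2=q$. Otherwise, let $q_1$ and $q_2$ be the points where $[o,\gamma o]$ enters and leaves the horodisk containing $q$. By the choice of $R$, in either case there are $\eta\in\Gamma$ and $u\in\Pc$ with
$$\mathrm d(\eta o,q_1)\le R\qquad\text{and}\qquad\mathrm d(\eta uo,q_2)\le R.$$
Write $\gamma=\eta u\zeta$. The triangle inequality gives
\begin{equation}\label{eq:range}
n-R-|u|\le|\eta|\le n+R
\end{equation}
and $|\zeta|\le|\gamma|-n+R\le|\gamma|$.

The point $\eta uo$ is within $R$ of $[o,\gamma o]$. By convexity of the distance function, $\eta o$ is within $2R$ of $[o,\eta uo]$. Applying Lemma \ref{lem:additive} twice, and using $|\gamma|\le|\eta|+|u|+|\zeta|$, we obtain
\begin{equation}\label{eq:factor}
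W_\epsilon(\gamma)\le C_0W_\epsilon(\eta)W_\epsilon(u)W_\epsilon(\zeta),
\end{equation}
where $C_0$ is independent of $\gamma$, $n$ and $\epsilon$.

Let $\theta_n(\epsilon)$ be the sum of $W_\epsilon(\eta)W_\epsilon(u)$ over all $(\eta,u)\in\Gamma\times\Pc$ satisfying \eqref{eq:range}. Since $c(\phi)\ge1$, Lemma \ref{lem:parabolic} gives
\begin{equation}\label{eq:Wu}
W_\epsilon(u)\lesssim e^{-(1-2\epsilon)|u|}\le e^{-3|u|/4}\qquad\text{for }u\in\Pc.
\end{equation}
For given $u$, the sum of $w(\eta)$ over the range \eqref{eq:range} involves at most $|u|+2R+2$ of the sets $\Gamma_m$. So it is $\lesssim1+|u|$ uniformly in $n$, and it tends to $0$ as $n\to\infty$. By \eqref{eq:cusp}, \eqref{eq:Wu} and dominated convergence, $\theta_n(0)\to0$.

Fix $n\ge R$ with $C_0\theta_n(0)<1$. Only finitely many $\eta$ occur in $\theta_n$, so $\theta_n(\epsilon)$ is continuous in $\epsilon$, again by \eqref{eq:cusp} and \eqref{eq:Wu}. Fix $\epsilon>0$ with $C_0\theta_n(\epsilon)<1$, and let $Q(T)$ be the finite sum $\sum_{|\gamma|\le T}W_\epsilon(\gamma)$. The triple $(\eta,u,\zeta)$ determines $\gamma$, so summing \eqref{eq:factor} gives
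$$Q(T)\le Q(n)+C_0\theta_n(\epsilon)Q(T).$$
Thus $Q(T)$ is bounded independently of $T$.
\end{proof}

\begin{corollary}\label{cor:upper}
Let $\phi\in(\af^*)^+$. Then $\delta^\phi(\rho)\le1/c(\phi)$, and the inequality is strict unless $\phi/c(\phi)$ is extremal. Moreover, $|\gamma|\lesssim1+\phi(\kappa(\gamma))$ for all $\gamma\in\Gamma$.
\end{corollary}

\begin{proof}
We may assume that $c(\phi)=1$. If $\phi$ is not extremal, Theorem \ref{thm:decay} gives $\delta^\phi(\rho)\le1-\epsilon$. For $s>1$ the functional $s\phi$ is never extremal, so $\delta^\phi(\rho)<s$ in any case. The last claim holds because the terms of the convergent series for $2\phi$ are bounded.
\end{proof}

\section{Lower bounds on critical exponents}\label{sec:lower}

In this section we show that the bound in Corollary \ref{cor:upper} is attained by simple roots when $\Gamma$ is a lattice.

\begin{proposition}\label{prop:lower}
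If $\Gamma$ is a lattice, then $\sum_{\gamma\in\Gamma}e^{-\alpha_k(\kappa(\gamma))}=\infty$ for every $k$. In particular, $\delta^{\alpha_k}(\rho)\ge1$.
\end{proposition}

\begin{proof}
Here $\Lambda=\partial\Hb$. Fix $x\in\partial\Hb$. By Lemma \ref{lem:length}(2) and continuity, there is a non-atomic measure $\mu$ on $\partial\Hb-\{x\}$ which gives mass $m_k(x;y,z)$ to the arc with endpoints $y$ and $z$. Fix a non-degenerate closed arc $J$ not containing $x$, and a compact neighborhood $K$ of $J$ in $\overline{\Hb}-\{x\}$. Let $A=\{\gamma\in\Gamma:\gamma^{-1}o\in K\}$.

For $x'\in\partial\Hb$, let $\mathcal O(x')$ be the set of $z$ such that the geodesic $(x',z)$ passes within $R$ of $o$. This is a closed arc which misses $x'$ and varies continuously with $x'$. By compactness, its $m_k$-length seen from $x'$ is bounded. Set $\mathcal O_\gamma=\gamma^{-1}\mathcal O(\gamma x)$. Lemmas \ref{lem:length}(1) and \ref{lem:distortion} give
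$$\mu(\mathcal O_\gamma)\lesssim e^{-\alpha_k(\beta(\gamma,x))}\asymp e^{-\alpha_k(\kappa(\gamma))}\qquad\text{for }\gamma\in A.$$

Suppose that $z\in J$ is not a parabolic fixed point. No ray ending at $z$ is contained in one of the horodisks, so the geodesic $(x,z)$ meets the thick part arbitrarily near $z$. It therefore passes within $R$ of $\gamma^{-1}o$ for infinitely many $\gamma\in A$, and $z\in\mathcal O_\gamma$ for each of these. There are only countably many parabolic fixed points and $\mu(J)>0$. The Borel--Cantelli lemma now implies that $\sum_{\gamma\in A}\mu(\mathcal O_\gamma)=\infty$.
\end{proof}

\section{Critical exponents and entropies}\label{sec:entropy}

In this section we pass from group elements to conjugacy classes.

\begin{proposition}\label{prop:entropy}
For every $\phi\in(\af^*)^+$, we have $h^\phi(\rho)=\delta^\phi(\rho)$.
\end{proposition}

\begin{proof}
The axis of a hyperbolic element meets the thick part. So every class in $[\Gamma_{hyp}]$ has a representative $\gamma$ whose axis passes within $R$ of $o$, and then $\ell^\phi(\gamma)=\phi(\kappa(\gamma))+O(1)$ by Lemma \ref{lem:hyperbolic}. If $s>\delta^\phi(\rho)$, it follows that $\sum_{[\gamma]}e^{-s\ell^\phi(\gamma)}<\infty$. The number of classes with $\ell^\phi\le T$ is therefore $\lesssim e^{sT}$, and so $h^\phi(\rho)\le\delta^\phi(\rho)$.

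For the converse, take any $S=S(I,J)$ as in Lemma \ref{lem:S}. The axes of elements of $S$ pass within a fixed distance $r$ of $o$, so $\ell^\phi(\gamma)=\phi(\kappa(\gamma))+O(1)$ on $S$. Suppose that $\gamma$ and $h^{-1}\gamma h$ both lie in $S$. Then $ho$ is within $r$ of the axis of $\gamma$. After multiplying $h$ on the left by a power of $\gamma$, the point $ho$ is within $r$ of a fixed segment of that axis of length $|\gamma|$. By discreteness and Corollary \ref{cor:upper}, the number of conjugates of $\gamma$ in $S$ is $\lesssim1+|\gamma|\lesssim1+\ell^\phi(\gamma)$. So if $s>h^\phi(\rho)$, then
$$\sum_{\gamma\in S}e^{-s\phi(\kappa(\gamma))}\lesssim\sum_{[\gamma]\in[\Gamma_{hyp}]}(1+\ell^\phi(\gamma))e^{-s\ell^\phi(\gamma)}<\infty.$$
By Lemma \ref{lem:S}(3), the sum over $\Gamma$ also converges. Thus $\delta^\phi(\rho)\le h^\phi(\rho)$.
\end{proof}

\section{Entropy rigidity}\label{sec:rigidity}

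In this section we prove Theorem \ref{thm:main}. We first state the equality case in terms of lengths, and then translate it into a condition on the Zariski closure.

\subsection{Rigidity in terms of lengths}

\begin{theorem}\label{thm:lengths}
If $\phi\in(\af^*)^+$, then $h^\phi(\rho)\le1/c(\phi)$, with equality if and only if $\phi/c(\phi)$ is extremal.
\end{theorem}

\begin{proof}
We may assume that $c(\phi)=1$. Corollary \ref{cor:upper} and Proposition \ref{prop:entropy} give the inequality, and show that it is strict if $\phi$ is not extremal. If $\phi$ is extremal and $c_k>0$, then $\ell^\phi=\ell^{\alpha_k}$ on hyperbolic elements. Propositions \ref{prop:lower} and \ref{prop:entropy} then give $h^\phi(\rho)=h^{\alpha_k}(\rho)\ge1$.
\end{proof}

\subsection{Zariski closures}

We need the following two results. The first is stated only in the case we use.

\begin{theorem}[{Sambarino \cite[Thm.\ B]{sambarino}}]\label{thm:sambarino}
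Let $\rho$ be a Hitchin representation of a lattice, and let $\hf$ be the Lie algebra of the Zariski closure of its image. Up to conjugation, the semisimple part of $\hf$ is $\mathfrak{sl}(d,\Rb)$, an irreducible $\mathfrak{sl}(2,\Rb)$, $\mathfrak{so}(n,n-1)$ with $d=2n-1$, $\mathfrak{sp}(2n,\Rb)$ with $d=2n$, or the split $\mathfrak g_2$ with $d=7$.
\end{theorem}

\begin{theorem}[Benoist \cite{benoist}]\label{thm:benoist}
The Jordan projections of the elements of a Zariski dense subgroup of a connected semisimple real linear group generate a closed cone with non-empty interior in the Cartan subspace. In particular, they span the Cartan subspace.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:lengths}, it remains to show that, for a lattice, $\phi/c(\phi)$ is extremal exactly in cases (1)--(5).

Each algebra in Theorem \ref{thm:sambarino} acts absolutely irreducibly on $\Rb^d$. So $\hf$ is reductive and its center consists of traceless scalars, which means that $\hf$ is itself one of the listed algebras. After conjugating, $\hf\cap\af$ is a Cartan subspace of $\hf$ with Weyl chamber $\hf\cap\af^+$, and it is cut out by the following equations:
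$$\begin{array}{l|l}
\hf&\text{equations of }\hf\cap\af\\\hline
\mathfrak{sl}(d,\Rb)&\text{none}\\
\text{irreducible }\mathfrak{sl}(2,\Rb)&\alpha_1=\dots=\alpha_{d-1}\\
\mathfrak{so}(n,n-1),\ \mathfrak{sp}(2n,\Rb)&\alpha_k=\alpha_{d-k}\text{ for all }k\\
\mathfrak g_2&\alpha_1=\alpha_3=\alpha_4=\alpha_6,\quad\alpha_2=\alpha_5.
\end{array}$$
Apply Theorem \ref{thm:benoist} to the finite index subgroup of $\rho(\Gamma)$ lying in the identity component of the Zariski closure. We have $\nu(\gamma^m)=m\nu(\gamma)$ for $m\ge1$, and $\nu$ vanishes on elliptic elements and, by Lemma \ref{lem:parabolic}, on parabolic elements. So the Jordan projections of hyperbolic elements span $\hf\cap\af$. Thus $\ell^{\alpha_i}=\ell^{\alpha_j}$ on hyperbolic elements if and only if $\alpha_i=\alpha_j$ on $\hf\cap\af$. The table now gives exactly the conditions on $\phi$ in (1)--(5).

Finally, we pass from Lie algebras to groups. In the last two rows, the complexification of $\hf$ has no outer automorphisms and has trivial centralizer in $\PGL(d,\mathbb C)$. The corresponding connected complex group is therefore its own normalizer, so the Zariski closure is the group named in (3), (4) or (5).

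In the second row, $\rho(\Gamma)$ lies in the normalizer of $\hf$, which is an irreducible image $\tau(\PGL(2,\Rb))$. By Lemma \ref{lem:hyperbolic}, each $\xi(\gamma^+)$ is the attracting flag of $\rho(\gamma)$, so it lies on the $\tau$-invariant Veronese circle of flags. The points $\gamma^+$ are dense and $\xi$ is injective, so $\xi$ is an equivariant homeomorphism from $\partial\Hb$ onto this circle. Hence $\rho(\Gamma)$ preserves the orientation of the circle and lies in $\tau(\PSL(2,\Rb))$, as in (2). Conversely, in case (2) all the $\ell^{\alpha_k}$ coincide.
\end{proof}

\end{document}
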